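\documentclass[a4paper,12pt]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}

\def\QQ{{\mathbb Q}}
\def\RR{{\mathbb R}}
\def\ZZ{{\mathbb Z}}
\def\e{\mathrm{e}}

\newcounter{sectionno}
\newcommand{\para}{\par\vspace{10pt}\refstepcounter{sectionno}\S\arabic{sectionno}.\ }

\title{Gaps between logs, counted directly}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Marklof and Str\"ombergsson on the limiting gap distribution of $\log_b n$ mod $1$, $n\leq N$, for a transcendental base $b$. The gap that follows $\log_b n$ is an explicit function of $n/N$ and the fractional parts of $nb^k$, $k\in\ZZ$. Weyl's criterion therefore turns the proportion of long gaps into a volume, which is a single infinite product. The same count gives the joint distribution of a gap and its position, and also applies when the base is a root of an integer.
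\end{abstract}

\maketitle

\para
The normalised gaps between independent uniform points on a circle are exponentially distributed in the limit, and it is natural to test arithmetic sequences mod $1$ against this law. It holds for almost all dilates of a lacunary integer sequence (Rudnick and Zaharescu \cite{RZ}) and for $(\log n)^A$ with $A>1$ (Lutsko and Technau \cite{LT}). It fails for $\sqrt n$, whose gap distribution was found by Elkies and McMullen \cite{EM}; see \cite{RT} for a second approach. It also fails for $\log_b n$, where the limit was computed by Marklof and Str\"ombergsson \cite{MS}. Their proof, the only one we know of, first rescales the sequence to a uniformly distributed one, and approximates this by a finite union of arithmetic progressions. It then finds the distribution of the number of points in a random interval, converts this into a gap distribution by a general theorem \cite[Theorem 2.2]{Marklof}, undoes the rescaling, and integrates out the position.

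In this note we write down each gap of the original sequence exactly and count the long ones. There is then no need for the rescaling and its reversal, for random intervals, or for the conversion theorem. Two ideas are retained from \cite{MS}: transcendence is exploited through Weyl equidistribution, and small indices are discarded to make the dimension finite. Treating a gap as a function on a torus, sampled at the points of the sequence, is in the spirit of Barra and Gaspard \cite[Section 3]{BG}, who express level spacings of quantum graphs as return times of a linear flow, and on whose work \cite{MS} also builds.

\para
Fix $b>1$, and let $\xi_n=\{\log_b n\}$, where $\{\cdot\}$ denotes the fractional part. For $1\leq n\leq N$, let $g_n=g_{n,N}$ be the smallest positive number which is congruent mod $1$ to some $\xi_m-\xi_n$ with $1\leq m\leq N$. If $b$ is transcendental, then $\xi_1,\ldots,\xi_N$ are distinct, because $b^k$ is irrational for all integers $k\neq0$. They cut $\RR/\ZZ$ into $N$ gaps, and $g_n$ is the length of the gap that begins at $\xi_n$.

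We write $(a;q)=\prod_{l=0}^\infty(1-aq^l)$ and
\begin{equation}\label{F}
F(a)=a\frac{\partial}{\partial a}(a;b^{-1})-(a;b^{-1}).
\end{equation}
Our aim is the following result, which is \cite[Theorem 1]{MS}.

\begin{thm}[Marklof and Str\"ombergsson]\label{thm1}
If $b>1$ is transcendental and $f:\RR_{\geq0}\to\RR$ is bounded and continuous, then
\begin{equation}
\lim_{N\to\infty}\frac1N\sum_{n=1}^N f(Ng_n)=\int_0^\infty f(s)\,P(s)\,ds,
\end{equation}
where, with $a=s\log b$,
\begin{equation}\label{Ps}
P(s)=\frac1{s^2\log b}\times
\begin{cases}
F(a)-F(a/b)&\text{if }0<a<1,\\
-F(a/b)&\text{if }1<a<b,\\
0&\text{if }a>b.
\end{cases}
\end{equation}
\end{thm}

\para
The tail of this distribution is simpler than its density. Put $y_+=\max(y,0)$ and
\begin{equation}\label{Phi}
\Phi(a)=\prod_{l=0}^\infty(1-ab^{-l})_+\qquad(a\geq0).
\end{equation}
This function equals $(a;b^{-1})$ for $a\leq1$ and vanishes for $a\geq1$, so it is continuous and piecewise $C^1$. It costs nothing to record also where a gap lies. As in \cite{MS}, we measure position by the rotated points $\eta_n=\{\log_b(n/N)\}$.

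\begin{thm}\label{thm2}
If $b>1$ is transcendental, $0\leq x\leq1$, $s>0$ and $a=s\log b$, then
\begin{equation}\label{tail}
\lim_{N\to\infty}\frac1N\big|\{n\leq N:\eta_n<x,\ Ng_n>s\}\big|
=\frac{\Phi(ab^{-1})-\Phi(ab^{x-1})}{a}.
\end{equation}
\end{thm}

Theorem \ref{thm2} is an integrated form of \cite[Theorem 2]{MS}. We prove it in \S\ref{GAP} and \S\ref{COUNT}, and one differentiation then gives Theorem \ref{thm1} in \S\ref{DIFF}. The remaining paragraphs contain complements which are not needed for these proofs.

The only tool is Weyl's criterion \cite{Weyl}, \cite[Chap.~1, \S6]{KN}, in its usual form for triangular arrays: \emph{if the points $z_{n,N}\in(0,1]^p$, $1\leq n\leq N$, satisfy
\begin{equation}\label{weyl}
\lim_{N\to\infty}\frac1N\sum_{n=1}^N\e^{2\pi i\,h\cdot z_{n,N}}=0
\qquad\text{for all }h\in\ZZ^p\setminus\{0\},
\end{equation}
and the boundary of $D\subset(0,1]^p$ has measure zero, then the proportion of $n\leq N$ with $z_{n,N}\in D$ tends to the volume of $D$.}

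\para\label{GAP}
We begin with the formula for a single gap. Given $n\leq N$, set
\begin{equation}
u=\frac nN,\qquad \theta_k=1-\{nb^k\}\quad(k\in\ZZ).
\end{equation}
These numbers lie in $(0,1]$, and $\theta_0=1$.

\begin{lem}\label{lem1}
For any $b>1$,
\begin{equation}\label{key}
N(b^{g_n}-1)=\min\Big\{\frac{\theta_k}{ub^k}:k\in\ZZ,\ ub^k<1\Big\}.
\end{equation}
If the minimum is attained at $k$, then the gap ends at $\xi_m$ with $m=\lfloor nb^k\rfloor+1$.
\end{lem}

\begin{proof}
By the definition of $g_n$, the number $b^{g_n}$ is the smallest ratio $m/(nb^k)>1$ with $1\leq m\leq N$ and $k\in\ZZ$. For fixed $k$, the smallest integer $m>nb^k$ is $\lfloor nb^k\rfloor+1=nb^k+\theta_k$. It is at most $N$ exactly when $ub^k<1$, and it gives the ratio $1+\theta_k/(Nub^k)$.
\end{proof}

\para\label{COUNT}
\textit{Proof of Theorem \ref{thm2}.}
Fix any $a>0$, and put $U=\{u\in(0,1]:\{\log_bu\}<x\}$. Let $M(N)$ be the number of $n\leq N$ with $\eta_n<x$ and $N(b^{g_n}-1)>a$. By Lemma \ref{lem1}, these two conditions read
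\begin{equation}\label{cond}
u\in U,\qquad \theta_k>aub^k\quad\text{for all $k$ with }ub^k<1.
\end{equation}
Let $M_K(N)$ be the corresponding number when the inequalities are imposed only for $|k|\leq K$.

If $n$ is counted by $M_K(N)$ but not by $M(N)$, the minimum in \eqref{key} is attained at some $|k|>K$. For $k>K$ this forces $n<Nb^{-K}$. For $k<-K$ the gap ends at a point $\xi_m$ with $m\leq Nb^{-K}+1$. Each point begins one gap and ends one gap, so
\begin{equation}\label{trunc}
0\leq M_K(N)-M(N)\leq 2Nb^{-K}+1.
\end{equation}

Next we apply Weyl's criterion to $z_{n,N}=\big(u,(\theta_k)_{0<|k|\leq K}\big)$. If $h_0$ denotes the coefficient of $u$, the sum in \eqref{weyl} is the geometric sum
\begin{equation}
\sum_{n=1}^N\e^{2\pi i\,n(h_0/N-\alpha)},\qquad \alpha=\sum_{0<|k|\leq K}h_kb^k.
\end{equation}
If $h_k\neq0$ for some $k\neq0$, then $\alpha\notin\ZZ$ since $b$ is transcendental, and the sum stays bounded as $N\to\infty$. Otherwise $h_0\neq0$, and the sum vanishes for $N>|h_0|$. Thus \eqref{weyl} holds. The conditions \eqref{cond} with $|k|\leq K$ and $\theta_0=1$ define a subset of $(0,1]^{2K+1}$ whose boundary lies in countably many hyperplanes. Hence $M_K(N)/N$ tends to its volume, which is
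\begin{equation}\label{vol}
\int_U\chi(au)\prod_{\substack{0<|k|\leq K\\ ub^k<1}}(1-aub^k)_+\,du.
\end{equation}
Here $\chi$ is the indicator function of $[0,1)$, and the factor $\chi(au)$ comes from $k=0$. By \eqref{trunc} and dominated convergence, $M(N)/N$ tends to the same integral with $K=\infty$.

To evaluate it, write $u\in U\setminus\{1\}$ uniquely as $u=vb^{-j}$ with $j\in\ZZ_{\geq0}$ and $b^{-1}\leq v<b^{x-1}$. Then $ub^k<1$ means that $l=j-k\geq0$, and so
\begin{equation}\label{sum}
\lim_{N\to\infty}\frac{M(N)}N
=\int_{b^{-1}}^{b^{x-1}}\sum_{j=0}^\infty b^{-j}\chi(avb^{-j})\prod_{\substack{l\geq0\\ l\neq j}}(1-avb^{-l})_+\,dv.
\end{equation}
The integrand is $-\Phi'(av)$. For $av<1$ this is the product rule, valid because the product $(a;b^{-1})$ converges locally uniformly in the complex plane. For $av>1$ every term vanishes, as does $\Phi'(av)$. Therefore
\begin{equation}\label{lim}
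\lim_{N\to\infty}\frac{M(N)}N=-\int_{b^{-1}}^{b^{x-1}}\Phi'(av)\,dv
=\frac{\Phi(ab^{-1})-\Phi(ab^{x-1})}{a}.
\end{equation}

Finally, the count in \eqref{tail} is $M(N)$ with $a$ replaced by $N(b^{s/N}-1)$, which tends to $s\log b$. Since $M(N)$ is monotone in $a$ and the limit \eqref{lim} is continuous in $a$, we obtain \eqref{tail}.
\hfill$\square$

\para\label{DIFF}
\textit{Proof of Theorem \ref{thm1}.}
By Theorem \ref{thm2} with $x=1$, the proportion of $n\leq N$ with $Ng_n>s$ tends, for every $s>0$, to
\begin{equation}\label{G}
G(s)=\frac{\Phi(a/b)-\Phi(a)}a=\min(1,a^{-1})\prod_{l=1}^\infty(1-ab^{-l})_+,
\qquad a=s\log b.
\end{equation}
The second equality follows from $\Phi(a)=(1-a)_+\Phi(a/b)$. The function $G$ is continuous and piecewise $C^1$, tends to $1$ as $s\to0$, and vanishes for $a\geq b$. Convergence of distribution functions implies weak convergence, so it only remains to check that $-G'=P$. For $c\in\{1,b^{-1}\}$, the derivative of $\Phi(ca)/a$ with respect to $a$ is $F(ca)/a^2$ if $ca<1$, and $0$ if $ca>1$. As $a^{-2}\,da/ds=1/(s^2\log b)$, this gives \eqref{Ps}.
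\hfill$\square$

\para\label{JOINT}
Let us explain how the two joint limit laws \cite[Theorems 2 and 3]{MS} follow from \eqref{tail}. Let $R=\Phi''$ in the sense of distributions on $\RR_{>0}$. This is the positive measure
\begin{equation}
R(a)=(b^{-1};b^{-1})\,\delta(a-1)+\chi(a)\frac{\partial^2}{\partial a^2}(a;b^{-1}).
\end{equation}
The first law says that the empirical distribution of the pairs $(\eta_n,Ng_n)$ converges weakly on $[0,1]\times\RR_{\geq0}$ to
\begin{equation}\label{Pxs}
c(x)^2R\big(c(x)s\big)\,dx\,ds,\qquad c(x)=b^{x-1}\log b.
\end{equation}
Indeed, this measure gives $[0,x)\times(s,\infty)$ the mass $-\int_0^xc(y)\Phi'(c(y)s)\,dy$, and the substitution $v=b^{y-1}$ turns this into the integral in \eqref{lim}. So \eqref{Pxs} has total mass $G(0+)=1$, and Theorem \ref{thm2} gives convergence on all rectangles $[x_1,x_2)\times(s_1,s_2]$ with $s_1>0$. Weak convergence follows.

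The second law concerns the points $T(\eta_n)$, where $T(x)=(b^x-1)/(b-1)$. Taking the $k$ with $b^{-1}\leq ub^k<1$ in \eqref{key} shows that $g_n=O(1/N)$, uniformly in $n$. With the exception of the last point, $N$ times the gap after $T(\eta_n)$ is therefore
\begin{equation}
N\big(T(\eta_n+g_n)-T(\eta_n)\big)=T'(\eta_n)Ng_n+O(1/N).
\end{equation}
Hence the joint distribution of these points and their gaps converges to the image of \eqref{Pxs} under $(x,s)\mapsto(T(x),T'(x)s)$. The Jacobian is $T'(x)^2$, and $c=(1-b^{-1})T'$. The image is thus $(1-b^{-1})^2R((1-b^{-1})s)\,dx\,ds$, as stated in \cite[Theorem 3]{MS}.

\para\label{ROOTS}
The count also covers the algebraic bases for which \cite{MS} gives explicit formulas. Let $b=d^{1/r}$, where $d\geq2$ and $r\geq1$ are integers and $X^r-d$ is irreducible over $\QQ$. Now $\xi_m=\xi_n$ if and only if $m/n$ is an integer power of $d$. So the indices $N/d<n\leq N$ represent each point exactly once. Their $g_n$ are the non-zero gaps, and the other $\lfloor N/d\rfloor$ gaps have length zero.

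Since $m/(nb^k)=dm/(nb^{k+r})$, an exponent $k$ may be dropped from \eqref{key} whenever $k+r$ also occurs there. For $u=vb^{-j}$ with $b^{-1}\leq v<1$ and $0\leq j<r$, this leaves the exponents $j-r<k\leq j$. The corresponding powers $b^k$ include $1$ and are linearly independent over $\QQ$. Weyl's criterion then applies as in \S\ref{COUNT}, for each $j$ separately and with no truncation. It yields \eqref{sum} with $j,l<r$, and hence \eqref{tail}, for the non-zero gaps, with $\Phi(a)$ replaced by $\prod_{l=0}^{r-1}(1-ab^{-l})_+$. Differentiating as in \S\ref{DIFF}, we find the limiting gap distribution $b^{-r}\delta(s)+P(s)$, where $P$ is given by \eqref{Ps}, and $(a;b^{-1})$ in \eqref{F} is replaced by $\prod_{l=0}^{r-1}(1-ab^{-l})$.

\para
We close with the meaning of the product \eqref{G}, which is not recorded in \cite{MS}. If $X_0,X_1,\ldots$ are independent and uniformly distributed in $(0,1)$, it says that $P$ in Theorem \ref{thm1} is the density of
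\begin{equation}
\frac1{\log b}\,\inf\big\{X_0^{-1},\ bX_1,\ b^2X_2,\ b^3X_3,\ \ldots\big\}.
\end{equation}
The two extreme regimes found in \cite{MS} can be read off from \eqref{G}. If $b\to\infty$ with $a=s\log b$ fixed, then $G(s)\to\min(1,a^{-1})$, the tail of the density $a^{-2}$ on $(1,\infty)$. If $b\to1$ with $s$ fixed, then $a\to0$ and
\begin{equation}
\log G(s)=\sum_{l=1}^\infty\log(1-ab^{-l})=-\frac a{b-1}+O\Big(\frac{a^2}{b^2-1}\Big)\to-s,
\end{equation}
so that the gap distribution converges weakly to the exponential distribution.

\end{document}
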